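# Fractional-moment localization from a spectral gap alone: fluctuation boundaries, line defects and continuum strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel, Naboko, Stollmann and Stolz proved exponential decay of fractional moments near the bottom of the spectrum of continuum Anderson models. They assumed $d\le3$, bounded densities, a gap condition $E_F>E_0$, and a Lifshitz-type probability estimate. We show that the gap condition alone suffices, in every dimension and for Hölder continuous laws, with the optimal range of exponents. For impurities near a line we localize the whole spectrum below $E_F$, which answers a question in their paper. We also prove that the entire spectrum of the Anderson model on a continuum strip is pure point, for Hölder laws whose support contains $0$.

## 1. Introduction

### 1.1 Setting

Let $|x|$ be the sup norm on $\mathbb R^d$, $d\ge1$, and let $\chi_x$ be the indicator of the unit cube centred at $x$. On an open set $G\subset\mathbb R^d$, with Dirichlet boundary conditions, consider
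$$H=H(\eta)=H_0+\sum_{\alpha\in\mathcal I}\eta_\alpha U_\alpha,\qquad H_0=-\Delta+V_0 .$$
We assume throughout:

* **(H1)** $V_0$ is real and $\int|V_0||\psi|^2\le\frac12\|\nabla\psi\|^2+C_0\|\psi\|^2$ for $\psi\in H^1(\mathbb R^d)$. This covers $V_0\in L^2_{\rm loc,unif}$ for $d\le3$.
* **(H2)** Each unit cube contains at most $n_0$ points of $\mathcal I\subset\mathbb R^d$, and $0\le U_\alpha\le C_U1_{\{|x-\alpha|\le r_U\}}$.
* **(H3)** The $\eta_\alpha\in[-1,1]$ are independent, and $\mathbb P(\eta_\alpha\in[t,t+h])\le Mh^\tau$ for all $t\in\mathbb R$, $h>0$. Here $0<\tau\le1$.

We call $d,C_0,n_0,C_U,r_U,M,\tau$ *the data*.

**Definition.** $H$ is *exponentially localized* on a compact interval $I$ if the following hold.

* **(L1)** For every $s\in(0,\tau)$ there are $C,\mu>0$ such that for all $x,y$,
$$\sup_{E\in I,\ \varepsilon>0}\mathbb E\|\chi_x(H-E-i\varepsilon)^{-1}\chi_y\|^s\le Ce^{-\mu|x-y|}.$$
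* **(L2)** There are $C,\mu>0$ such that for all $x,y$, with the supremum over Borel functions,
$$\mathbb E\sup_{|g|\le1}\|\chi_xg(H)P_I(H)\chi_y\|\le Ce^{-\mu|x-y|}.$$
* **(L3)** Almost surely the spectrum in $I$ is pure point, and $\|\chi_x\psi\|$ decays exponentially for every eigenfunction $\psi$ with eigenvalue in $I$.

### 1.2 Previous results

For couplings in $[0,1]$, put $H_F=H_0+\sum_\alpha U_\alpha$. Let $E_0$ and $E_F$ be the spectral infima of $H_0$ and $H_F$ on $\mathbb R^d$.

Building on Aizenman–Elgart–Naboko–Schenker–Stolz [2], the paper [1] proves (L1) for some $s$, and (L2) and (L3), on an interval $[E_0,E_0+\delta]$. It assumes $d\le3$, bounded densities, a lower bound on $U_\alpha$ on a small cube, $E_F>E_0$, and the following estimate. For some $m\in(0,2)$ and all cubes $\Lambda_L$ of large side $L$,
$$\mathbb P\big(\inf\operatorname{spec}H^{\Lambda_L}\le E_0+L^{-m}\big)\le L^{-42d}.\tag{1}$$

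To my knowledge, the best other results are these.

* **Fractional moments.** In the continuum, the method requires absolutely continuous laws [1–4]. Hölder laws have been treated on the lattice [5, 6].
* **Multiscale analysis.** For Hölder laws it gives (L2) with $e^{-|x-y|^\zeta}$, $\zeta<1$, in place of exponential decay [7]. It also handles arbitrary laws, with weaker bounds in expectation [8, 9].
* **Initial estimates.** Bounds like (1) are known for impurities that are relatively dense in $\mathbb R^d$ [10–12], or along a subspace in which $V_0$ is periodic [1, 13].
* **Quasi-one-dimensional models.** Localization away from spectral edges is known for lattice strips [14] and a lattice surface model [15]. The continuum surface problem is posed in [1, §4]. The continuum strip problem is posed in [16]; see also the survey [17]. Recent work on random waveguides [18] concerns the bottom of the spectrum.

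### 1.3 New results

**Theorem 1.** *Assume (H1)–(H3), $\eta_\alpha\in[0,1]$, and $E_F>E_0$. There is $\delta>0$ such that, for every open $G$, the operator $H$ is exponentially localized on $[E_0,E_0+\delta]$. The number $\delta$ and the constants in (L1) and (L2) depend only on the data and $E_F-E_0$, and on $s$ in (L1).*

Thus hypothesis (1), the restriction $d\le3$, absolute continuity and the lower bound on $U_\alpha$ are all removed from the main theorem of [1].

*Remarks.* Let $v\le0$ be smooth and compactly supported, with $e=\inf\operatorname{spec}(-\Delta+v)<0$.

1. Estimate (1) can fail under our hypotheses. Take $V_0=\sum_j(1-2^{-j})v(\cdot-x_j)$, with the $x_j$ so sparse that $E_0=e$. Take $U_j=|v(\cdot-x_j)|$ and $\eta_j$ uniform on $[0,1]$. Then $E_F\ge0>E_0$, but for cubes centred at distant wells the probability in (1) is at least $cL^{-m}$.
2. The range $s<\tau$ is optimal. Take $V_0=v$, a single impurity $U=|v|$, and $\mathbb P(\eta\le t)=t^\tau$. Then $\|\chi_0(H-E_0)^{-1}\chi_0\|\ge c/\eta$ for small $\eta$, and $\mathbb E\eta^{-\tau}=\infty$.
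3. The condition $E_F>E_0$ cannot be omitted: take $V_0=0$ and a single impurity.

Call a sequence $\eta^*$ *admissible* if $\inf_\alpha\mathbb P(|\eta_\alpha-\eta^*_\alpha|\le\varepsilon)>0$ for every $\varepsilon>0$. For identically distributed couplings, every sequence with values in the support of the law is admissible.

**Theorem 2.** *Assume (H1)–(H3) and $\mathcal I\subset\mathbb R\times[-w,w]^{d-1}$ for some $w$. If $\eta^*$ is admissible, then $H$ is exponentially localized on every compact interval disjoint from $\operatorname{spec}H(\eta^*)$. In particular, if $\eta^*\equiv1$ is admissible, the whole spectrum below $E_F$ is localized.*

The last statement answers the question in [1, §4]. We read that question as concerning impurities near a line, with full coupling equal to the top of the support.

For the third result let $d\ge2$ and $G=\mathbb R\times\Omega$, with $\Omega\subset\mathbb R^{d-1}$ open and connected. Write points as $(t,y)$. Let $V_0=V_\perp(y)$ be bounded, and put $h_\perp=-\Delta_\Omega+V_\perp$ and $\lambda_{\rm ess}=\inf\operatorname{spec}_{\rm ess}h_\perp$. Let $U\ge0$ be bounded, compactly supported, and positive on a nonempty open subset of $G$.

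**Theorem 3.** *Let $H=H_0+\sum_{n\in\mathbb Z}\eta_nU(t-n,y)$, where the $\eta_n$ are i.i.d., satisfy (H3), and have $0$ in their support. There is a set $\mathcal D$ with no accumulation point in $(-\infty,\lambda_{\rm ess})$ such that $H$ is exponentially localized on every compact interval in $(-\infty,\lambda_{\rm ess})\setminus\mathcal D$. Almost surely the spectrum below $\lambda_{\rm ess}$ is pure point. If $\Omega$ is bounded, for example if $G=\mathbb R\times(0,1)$, this is the entire spectrum.*

Laws with atoms are not covered by any of these theorems.

### 1.4 Method and credit

We reduce $H$ to a block lattice model by the Birman–Schwinger principle. Singular laws are handled by counting resonances. This combines Stollmann's monotonicity argument [19] with the Caccioppoli–Poincaré iteration of Bebendorf and Hackbusch [20]; a related logarithmic bound appears in [21].

The resulting averaging constant is random. A scale-doubling inequality, which uses a variant of the resampling in [1, 2], absorbs it without losing exponential decay.

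The initial estimate for Theorem 1 is a path expansion in the spirit of the Wiener sausage. Theorem 2 uses barriers, as in Simon–Spencer [22] and Jakšić–Molchanov [15], selected by auxiliary marks, as in Jiang–Shi [23]. Theorem 3 follows by constructing an admissible configuration that reflects all open channels at once.

## 2. A priori bounds

Fix a reference sequence $\eta^*\in[-1,1]^{\mathcal I}$ and put $H_*=H(\eta^*)$. Fix a compact interval $I'$ with $\operatorname{dist}(I',\operatorname{spec}H_*)\ge\Gamma>0$, and let $E\in I'$. Constants may depend on the data, $\Gamma$, $\max_{I'}|E|$ and the moment exponent. They do not depend on $G$, $E$ or the finite sets below.

We use the standard Combes–Thomas estimate. For every $\eta\in[-1,1]^{\mathcal I}$ and $z\notin\operatorname{spec}H(\eta)$,
$$\|\chi_x(H(\eta)-z)^{-1}\chi_y\|\le Ce^{-\gamma|x-y|}.$$
Here $C,\gamma>0$ depend only on the data, an upper bound on $|\operatorname{Re}z|$, and a lower bound on $\operatorname{dist}(z,\operatorname{spec}H(\eta))$. The usual proof by conjugating the quadratic form applies under (H1) on any open set.

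Put
$$\xi_\alpha=\eta^*_\alpha-\eta_\alpha,\qquad u_\alpha=U_\alpha^{1/2},\qquad R_*=(H_*-E)^{-1},\qquad K(\alpha,\beta)=u_\alpha R_*u_\beta .$$
Then $0<|\xi_\alpha|\le2$ almost surely, and $\|K(\alpha,\beta)\|\le Ce^{-\gamma|\alpha-\beta|}$.

For finite $S\subset\mathcal I$, let $u_S\psi=(u_\alpha\psi)_{\alpha\in S}\in\bigoplus_SL^2(G)$ and define
$$H_S=H_*-\sum_{\alpha\in S}\xi_\alpha U_\alpha,\quad R_S=(H_S-E)^{-1},\quad K_S=u_SR_*u_S^*,\quad T_S=(\xi^{-1}-K_S)^{-1}.$$
These depend only on the couplings in $S$. The operator $T_S$ exists exactly when $R_S$ does. It is then self-adjoint, and
$$R_S=R_*+R_*u_S^*T_Su_SR_*,\qquad T_S=\xi+\xi u_SR_Su_S^*\xi.\tag{2}$$

Set $T_S(\alpha,\beta)=0$ unless $\alpha,\beta\in S$, and put $t_S(\alpha,\beta)=\|T_S(\alpha,\beta)\|$. Superscripts denote blocks. For $S=A\sqcup B$, $\alpha\in A$ and $J\subset S$, block inversion gives
$$T_S(\alpha,\beta)=T_A(\alpha,\beta)+\sum_{a\in A,\,b\in B}T_A(\alpha,a)K(a,b)T_S(b,\beta),\tag{3}$$
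$$T_S^{AB}=T_AK^{AB}T_B+T_AK^{AB}T_S^{BA}K^{AB}T_B,\tag{4}$$
$$T_S^{JJ}=\big(\xi^{-1}-u_JR_{S\setminus J}u_J^*\big)^{-1}.\tag{5}$$

**Lemma 4.** *Let $|J|\le4$. Let $B$ be a deterministic compact self-adjoint operator on $\bigoplus_JL^2(G)$ with $N$ eigenvalues of modulus greater than $1/4$. For $0<h\le1/16$,*
$$\mathbb P\big(\operatorname{dist}(0,\operatorname{spec}(\xi^{-1}-B))<h\big)\le CNh^\tau .$$

*Proof.* The variables $v_c=1/\xi_c$ satisfy $|v_c|\ge1/2$. Since $|\xi-\xi'|\le4|v-v'|$, each lies in a given interval of length $h$ with probability at most $M(4h)^\tau$.

Choose a finite-rank orthogonal projection $P=\bigoplus_cP_c$ with $\|B-PBP\|<h$. Let $n(v)$ be the number of negative eigenvalues of $P(v-B)P$ on $\operatorname{Ran}P$. On the event in question this matrix has an eigenvalue in $(-2h,2h)$. Hence $n(v-2h\mathbf 1)\ne n(v+2h\mathbf 1)$.

Write $PBP=B_1+B_2$ with $\|B_1\|\le1/4$ and $\operatorname{rank}B_2\le N$. If all $|v_c|>1/4$, then $v-B_1$ has as many negative eigenvalues as $v$. So $n(v)$ is within $N$ of a number that depends only on the signs of the $v_c$. Also, $n$ is nonincreasing in each coordinate. With the other coordinates fixed outside $[-1/4,1/4]$, it therefore has at most $4N$ jumps in $\{|v_c|>1/4\}$.

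Pass from $v-2h\mathbf 1$ to $v+2h\mathbf 1$ one coordinate at a time. The step in coordinate $c$ changes $n$ only if $v_c$ is within $2h$ of one of at most $4N$ points determined by the other coordinates. Independence and a union bound finish the proof. ∎

**Lemma 5.** *Let $|J|\le4$, and suppose $R=R_{S\setminus J}$ exists. Let $Q_0$ be the union of the closed unit lattice cubes meeting $\bigcup_{c\in J}\{|x-c|\le r_U\}$, and let $Q$ be its $1$-neighbourhood. Put $Y=\|1_QRu_J^*\|$. Then $u_JRu_J^*$ is compact and has at most $C\log^d(2+Y)$ eigenvalues of modulus greater than $1/4$.*

*Proof.* Compactness follows from Rellich's theorem. Let $\|f\|=1$ and $\psi=Ru_J^*f$, extended by zero outside $G$. Fix $n\ge1$. For $0\le j\le n$ let $Q_j$ be the $j/n$-neighbourhood of $Q_0$, and let $\|\cdot\|_j$ be the norm of $L^2(Q_j)$.

Take a cutoff $\theta$ equal to $1$ on $Q_j$ and $0$ outside $Q_{j+1}$, with $|\nabla\theta|\le Cn$. Testing the equation for $\psi$ against $\theta^2\psi$ and using (H1) gives
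$$\tfrac12\|\nabla(\theta\psi)\|^2\le C\|\theta\psi\|^2+\|\psi\nabla\theta\|^2+C\|\theta\psi\|.$$
Thus $\|\nabla\psi\|_j\le C_1(n\|\psi\|_{j+1}+1)$.

Fix an integer $m\ge2C_1$ and divide $Q$ into grid cubes of side $1/(mn)$. Require $\psi$ to have mean zero on each of them. This imposes at most $Cn^d$ linear conditions on $f$. Each $Q_j$ is a union of grid cubes, so Poincaré's inequality gives
$$\|\psi\|_j\le\tfrac1{mn}\|\nabla\psi\|_j\le\tfrac12\big(\|\psi\|_{j+1}+\tfrac1n\big).$$
Hence $\|u_J\psi\|\le C\|\psi\|_0\le C(2^{-n}Y+1/n)$. This is at most $1/4$ for some $n\le C\log(2+Y)$. The min-max principle gives the claim. ∎

Let $\mathbb E_J$ denote integration over the couplings in $J$ only.

**Proposition 6.** *For each $E\in I'$, all $T_S$ exist almost surely. For $0<s<\tau$, $J\subset S$ with $|J|\le4$, and $q\ge1$,*
$$\big\|\,\mathbb E_J\|T_S^{JJ}\|^s\big\|_{L^q(\mathbb P)}\le Cq^d.\tag{6}$$
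*In particular, $\mathbb E\,t_S(\alpha,\beta)^s\le C$.*

*Proof.* Existence follows by induction on $|S|$. Indeed, Lemma 4 with $h\to0$ shows that the Schur complement in (5) is almost surely invertible.

Integrating the tail bound of Lemma 4 and using Lemma 5, we get
$$\mathbb E_J\|T_S^{JJ}\|^s\le C\log^d(2+Y).\tag{7}$$
Let $m_n$ be the supremum of $\mathbb E\,t_S(\alpha,\beta)^s$ over $|S|\le n$ and all $\alpha,\beta$, so that $m_0=0$. By (2) and Combes–Thomas,
$$Y\le C+C\sum_{\alpha,\beta}e^{-\gamma\operatorname{dist}(\alpha,J)}\,t_{S\setminus J}(\alpha,\beta)\,e^{-\gamma\operatorname{dist}(\beta,J)}.$$
Hence $\mathbb EY^s\le C(1+m_{n-1})$ if $|S|\le n$ and $J\neq\emptyset$.

Since $\log^d(2+Y)\le C(1+Y^s)^{1/2}$, (7) gives $m_n\le C(1+m_{n-1})^{1/2}$. So $\sup_nm_n\le C$ and $\mathbb EY^s\le C$. Thus $\log(2+Y)$ has a bounded exponential moment, and (7) implies (6). ∎

## 3. A criterion for exponential decay

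From now on fix $s=\tau/5$ and $\nu=s\gamma/4$. Suppose
$$\mathcal I\subset\mathbb R^{d_1}\times[-w,w]^{d-d_1},\qquad 1\le d_1\le d.$$
For $d_1=d$ this is no restriction. Constants may now also depend on $w$. For $E\in I'$ and $L\ge1$ define
$$F(L)=\max\Big\{e^{-\nu L},\ \sup_{S,\alpha,\beta}e^{-\nu(L-|\alpha-\beta|)_+}\,\mathbb E\,t_S(\alpha,\beta)^s\Big\}.$$
By Proposition 6, $F\le C$.

**Lemma 7.** *For $L\ge1$ and $q\ge2$, we have $F(2L)\le Cq^dL^{2(d_1-1)}F(L)^{2-4/q}$.*

*Proof.* We have $e^{-2\nu L}\le F(L)^2\le CF(L)^{2-4/q}$. This handles the first entry of the maximum and the case $\alpha=\beta$.

Let $\alpha,\beta\in S$ with $r=|\alpha-\beta|>0$. Put $\ell=\min(r/2,L)$, so that $2(L-\ell)=(2L-r)_+$. Let $A=\{a\in S:|a-\alpha|\le\ell\}$ and $B=S\setminus A$. Each unit shell about $\alpha$ of radius at most $L$ contains at most $CL^{d_1-1}$ impurities. Hence
$$\sum_{a\in A,\,b\in B}e^{-2\nu|a-b|}\le C\sum_{a\in A}e^{-\nu(\ell-|a-\alpha|)}\le CL^{d_1-1}.\tag{8}$$

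We estimate the $(\alpha,\beta)$ entry of (4). For $a\in A$ and $b\in B$, both $|\alpha-a|$ and $|\beta-b|$ are at least $\ell-|a-b|$. By independence and (8), the first term of (4) has $s$-th moment at most
$$CL^{d_1-1}F(L)^2e^{2\nu(L-\ell)}.$$

The $s$-th moment of the second term is at most
$$C\sum_{a,a'\in A}\ \sum_{b,b'\in B}e^{-4\nu\kappa}\,\mathbb E\big[t_A(\alpha,a')^s\,t_S(b,a)^s\,t_B(b',\beta)^s\big],\tag{9}$$
where $\kappa=|a'-b|+|a-b'|$.

Fix a summand and put $J_1=\{a,a'\}$, $J_2=\{b,b'\}$ and $J=J_1\cup J_2$. Applying (3) to $A=(A\setminus J_1)\sqcup J_1$ gives
$$t_A(\alpha,a')\le X_1\|T_A^{J_1J_1}\|,\qquad X_1=1_{\{\alpha\in J_1\}}+\sum_{c\in J_1}\sum_{e\in A\setminus J_1}t_{A\setminus J_1}(\alpha,e)\|K(e,c)\|.$$
In the same way $t_B(b',\beta)\le X_2\|T_B^{J_2J_2}\|$, with $X_2$ defined from $B,J_2,\beta$. The variables $X_1,X_2$ are independent of each other and of the couplings in $J$.

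For $c\in J_1$ we have $|\alpha-c|\ge\ell-\kappa$, and for $c\in J_2$ we have $|\beta-c|\ge\ell-\kappa$. The definition of $F$ and Proposition 6 therefore give
$$\mathbb EX_j^s\le CF(L)e^{\nu(L-\ell+\kappa)},\qquad\mathbb EX_j^{2s}\le C\qquad(j=1,2).$$
The indicator terms are covered because they occur only if $\kappa\ge\ell$, and $F(L)e^{\nu L}\ge1$.

Let $Z=\|T_A^{J_1J_1}\|\,\|T_S^{JJ}\|\,\|T_B^{J_2J_2}\|$. Hölder's inequality and (6), with exponent $3s<\tau$, give $\|\mathbb E_JZ^s\|_{L^q}\le Cq^d$. Put $\Xi=(X_1X_2)^s$. The expectation in (9) is at most
$$\mathbb E[\Xi\,\mathbb E_JZ^s]\le Cq^d\|\Xi\|_{L^1}^{1-2/q}\|\Xi\|_{L^2}^{2/q}\le Cq^dF(L)^{2-4/q}e^{2\nu(L-\ell)}e^{2\nu\kappa}.$$
Sum using (8) twice, and multiply by $e^{-\nu(2L-r)_+}=e^{-2\nu(L-\ell)}$. ∎

**Proposition 8.** *There is $c_*>0$ with the following property. If $F(L_0)\le c_*L_0^{-4(d_1-1)}$ for some $L_0\ge1$, then for all $S,\alpha,\beta$,*
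$$\mathbb E\,t_S(\alpha,\beta)^s\le Ce^{-|\alpha-\beta|/(2L_0)}.\tag{10}$$

*Proof.* Put $\varphi_j=-2^{-j}\log F(2^jL_0)$ and $q_j=8(j+1)^2$. Lemma 7 gives
$$\varphi_{j+1}\ge(1-2/q_j)\varphi_j-2^{-j-1}\big(C(j+1)+2(d_1-1)\log L_0\big).$$
Since $\prod_j(1-2/q_j)\ge1/2$ and $\varphi_0\geq 0$ when $c_*\le 1$, we obtain
$$\varphi_j\ge\tfrac12\varphi_0-C'-2(d_1-1)\log L_0.$$
For $c_*=e^{-2C'-2}$ this is at least $1$. So $F(2^jL_0)\le e^{-2^j}$. If $|\alpha-\beta|\ge L_0$, choose $j$ with $2^jL_0\le|\alpha-\beta|<2^{j+1}L_0$. Otherwise use Proposition 6. ∎

## 4. From the criterion to localization

**Proposition 9.** *Suppose (10) holds for all $E\in I'$ with the same $L_0$. Then $H$ is exponentially localized on every compact interval $I$ in the interior of $I'$. The constants depend additionally only on $L_0$ and $\rho=\operatorname{dist}(I,\partial I')$.*

*Proof.* Interpolate (10) with Proposition 6 and use (2). For every $s'\in(0,\tau)$ this gives
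$$\mathbb E\|\chi_xR_S(E)\chi_y\|^{s'}\le Ce^{-\mu|x-y|}\qquad(E\in I',\ S\text{ finite}).\tag{11}$$

**Proof of (L1).** We use subharmonicity, as in [5]. For $\varepsilon\ge\rho/2$ the Combes–Thomas estimate suffices. So let $z=E+i\varepsilon$ with $E\in I$ and $0<\varepsilon<\rho/2$.

Let $\omega$ be harmonic measure at $z$ for the upper half-disc with centre $E$ and radius $\rho$. The diameter has mass $\theta=1-\frac4\pi\arctan(\varepsilon/\rho)\ge\frac13$. On the arc, $\omega$ has bounded density with respect to the angle, by comparison with the full disc.

The function $\Phi(\zeta)=\chi_x(H_S-\zeta)^{-1}\chi_y$ is holomorphic near the closed half-disc, apart from finitely many real poles. Hence
$$\log\|\Phi(z)\|\le\int\log\|\Phi\|\,d\omega .$$
To justify this, multiply $\Phi$ by a polynomial $p$ that removes the poles, and note that $\log|p|$ equals its own Poisson integral.

On the arc $\|\Phi(\zeta)\|\le1/\operatorname{Im}\zeta$, so the arc contributes at most a constant. Jensen's inequality, used twice, and (11) give
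$$\mathbb E\|\Phi(z)\|^{s'}\le C\Big(\theta^{-1}\int_{[E-\rho,E+\rho]}\mathbb E\|\Phi\|^{s'}d\omega\Big)^{\theta}\le Ce^{-\mu|x-y|/3}.$$
As $S\uparrow\mathcal I$, we have $H_S\to H$ in the strong resolvent sense. Fatou's lemma gives (L1).

**Proof of (L2).** We use a version of the two-box argument of multiscale analysis. We may assume that $r=|x-y|$ is large. Let $A$ and $B$ be the sets of impurities within distance $r/3$ of $x$ and of $y$. Then $H_A$ and $H_B$ are independent.

Put $h=e^{-\mu_1r}$, with $\mu_1>0$ small. Partition $I$ into at most $Ch^{-3}$ intervals $I_j$ of length at most $h^3$, and pick $E_j\in I_j$. Let $\mathcal G_{x,y}$ be the event that for every $j$:

* (a) $\|\chi_xR_A(E_j)(H_A-H)\|\le h^2$ and $\|\chi_yR_B(E_j)(H_B-H)\|\le h^2$;
* (b) $\min\{\|R_A(E_j)\|,\|R_B(E_j)\|\}\le1/h$.

The bounded potential $H_A-H$ vanishes within distance $r/3-r_U$ of $x$, and likewise for $B$ and $y$. By (11) and Markov's inequality, (a) fails with probability at most $Ch^{-3-2s}e^{-\mu r/4}$.

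If (b) fails, then $H_A$ has an eigenvalue $\lambda\in I'$ with $\operatorname{dist}(\lambda,\operatorname{spec}H_B)\le2h$. For fixed $\lambda$ this has probability at most $Cr^{2d}h^s$, by (2) and Proposition 6.

Moreover, $H_A$ has at most $Cr^d$ eigenvalues in $I'$. Indeed, every $\psi\in\operatorname{Ran}P_{I'}(H_A)$ satisfies
$$\|(H_*-H_A)\psi\|\ge\Gamma\|\psi\|,\qquad\|\nabla\psi\|\le C\|\psi\|.$$
Cover the support of $H_*-H_A$ by $Cr^d$ grid cubes of a small fixed side. By Poincaré's inequality, such a $\psi$ vanishes if it has mean zero on all of them.

By independence, (b) fails with probability at most $Cr^{3d}h^s$. Thus $\mathbb P(\mathcal G_{x,y}^c)\le Ce^{-cr}$ for small $\mu_1$.

Now work on $\mathcal G_{x,y}$. If $\|R_A(E_j)\|\le1/h$, then
$$\|\chi_xP_{I_j}(H)\|=\big\|\chi_xR_A(E_j)\big[(H-E_j)+(H_A-H)\big]P_{I_j}(H)\big\|\le2h^2 .$$
Otherwise the same bound holds with $y$ in place of $x$. Summing squares over $j$, we obtain a partition $I=I^x\sqcup I^y$ with
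$$\|\chi_xP_{I^x}(H)\|^2\le Ch,\qquad\|\chi_yP_{I^y}(H)\|^2\le Ch.\tag{12}$$
So the supremum in (L2) is at most $Ch^{1/2}$ on $\mathcal G_{x,y}$. It is at most $1$ everywhere, and (L2) follows.

**Proof of (L3).** By (L2), almost surely $\sum_{x\in\mathbb Z^d}\sup_t\|\chi_xe^{-itH}P_I(H)\chi_y\|<\infty$ for every $y\in\mathbb Z^d$. The RAGE theorem then excludes continuous spectrum in $I$.

By Borel–Cantelli, almost surely for every $y\in\mathbb Z^d$ the event $\mathcal G_{x,y}$ holds for all but finitely many $x\in\mathbb Z^d$. Given a normalized eigenfunction $\psi$ with eigenvalue in $I$, choose $y$ with $\chi_y\psi\ne0$. For large $|x|$, (12) forces the eigenvalue to lie in $I^x$. Hence $\|\chi_x\psi\|\le Ce^{-\mu_1|x-y|/2}$. ∎

## 5. Proof of Theorem 1

Take $\eta^*\equiv1$, $d_1=d$, $\Gamma=\min\{1,(E_F-E_0)/2\}$ and $I'=[E_0-\Gamma,E_0+\Gamma]$. On every $G$ we have $H_0\ge E_0$ and $H_*=H_F\ge E_F$. Also $0\le\xi_\alpha\le1$, and (H3) gives $\mathbb E\xi_\alpha\le\vartheta$ for some $\vartheta=\vartheta(M,\tau)<1$.

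Let $L$ be large, and put $\delta=L^{-6d/s}$ and $E'=E_0-\delta$. In Steps 1–3, $A\subset\mathcal I$ has diameter at most $L$, and $\alpha,\beta\in A$ satisfy $|\alpha-\beta|\ge L/4$.

**Step 1: a path expansion at energy $E'$.** For finite $D\subset\mathcal I$ we have $H_F-\sum_{a\in D}U_a\ge H_0\ge E'+\delta$. Formula (2) with $\xi\equiv1$ gives
$$1\le(1-K_D)^{-1}\le C/\delta,\qquad\text{hence}\qquad 0\le K_D\le1-\delta/C.\tag{13}$$
So $T_A=\sum_n(\xi K_A)^n\xi$ converges in norm, and
$$T_A(\alpha,\beta)=\sum_{n\ge1}\ \sum_{\substack{\alpha_0,\dots,\alpha_n\in A\\ \alpha_0=\alpha,\ \alpha_n=\beta}}\xi_{\alpha_0}\cdots\xi_{\alpha_n}\,K(\alpha_0,\alpha_1)\cdots K(\alpha_{n-1},\alpha_n).$$
Every $K(a,b)$ is positivity preserving, because $E'$ lies below the spectrum of $H_F$.

Let $m=\lceil L^{1/3}\rceil$. If a path visits more than $m$ distinct sites, the expectation of its product of $\xi$'s is at most $\vartheta^m$. For the other paths we bound that product by $1$. For nonnegative unit vectors $f,g$, this gives
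$$\mathbb E\langle f,T_A(\alpha,\beta)g\rangle\le\frac{C\vartheta^m}{\delta}+\sum_{\substack{\{\alpha,\beta\}\subset D\subset A\\|D|\le m}}\big\|(1-K_D)^{-1}(\alpha,\beta)\big\|.$$

Order the points of such a $D$ by distance from $\alpha$. Two consecutive distances differ by at least $L/(4m)$. So $D$ splits into two sets at distance at least $L/(4m)$, one containing $\alpha$ and the other $\beta$. By (3) with $\xi\equiv1$, and (13),
$$\|(1-K_D)^{-1}(\alpha,\beta)\|\le C\delta^{-2}m^2e^{-\gamma L/(4m)}.$$
There are at most $(CL^d)^m$ sets $D$, and $m\log L=o(L/m)$. Therefore
$$\mathbb E\langle f,T_A(\alpha,\beta)g\rangle\le C\delta^{-2}e^{-cL^{1/3}}.\tag{14}$$

**Step 2: from matrix elements to norms.** Take a grid of cubes $Q$ of side $\delta^2$. Let $P_\alpha$ be the orthogonal projection in $L^2(G)$ onto the span of the functions $u_\alpha1_Q$. Its range has an orthonormal basis of at most $C\delta^{-2d}$ nonnegative functions.

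Poincaré's inequality gives $\|(1-P_\alpha)u_\alpha\psi\|\le C\delta^2\|\nabla\psi\|$ for $\psi\in H^1_0(G)$. We also have $T_A(\alpha,\beta)=\xi_\alpha\xi_\beta u_\alpha R_Au_\beta$ and $\|\nabla R_A(E')\|\le C/\delta$. Hence
$$\|T_A(\alpha,\beta)-P_\alpha T_A(\alpha,\beta)P_\beta\|\le C\delta.$$
The norm of $P_\alpha T_A(\alpha,\beta)P_\beta$ is at most the sum of its nonnegative matrix entries. By (14), at energy $E'$,
$$\mathbb E\,t_A(\alpha,\beta)\le C\delta+C\delta^{-4d-2}e^{-cL^{1/3}}\le C\delta .$$

**Step 3: moving the energy.** For $|E-E_0|\le\delta$,
$$T_A(E)-T_A(E')=T_A(E)\big(K_A(E)-K_A(E')\big)T_A(E').$$
Each entry of the middle factor has norm at most $C\delta$. Apply Cauchy–Schwarz and Proposition 6 with exponent $4s<\tau$. At energy $E$ we get
$$\mathbb E\,t_A(\alpha,\beta)^{2s}\le CL^{2d}\delta^{2s}.\tag{15}$$

**Step 4: arbitrary finite sets.** Let $\alpha,\beta\in S$ with $|\alpha-\beta|>L/2$. Apply (3) with $A=\{a\in S:|a-\alpha|\le L/2\}$. Cauchy–Schwarz and Proposition 6 give
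$$\mathbb E\,t_S(\alpha,\beta)^s\le C\sum_{a\in A,\ b\in S\setminus A}\big(\mathbb E\,t_A(\alpha,a)^{2s}\big)^{1/2}e^{-s\gamma|a-b|}.$$
If $|a-\alpha|\ge L/4$ we use (15). Otherwise $|a-b|\ge L/4$. The sum is therefore at most
$$CL^d\big(L^d\delta^s+e^{-s\gamma L/8}\big)\le CL^{-4d}.$$
Pairs with $|\alpha-\beta|\le L/2$ contribute at most $Ce^{-\nu L/2}$ to $F(L)$.

Thus $F(L)\le CL^{-4d}\le c_*L^{-4(d-1)}$ on $[E_0-\delta,E_0+\delta]$, once $L$ is large. The choice of $L$ depends only on the data and $\Gamma$; note that $|E_0|\le C_0$. Propositions 8 and 9 give exponential localization on $[E_0,E_0+\delta/2]$. ∎

## 6. Proof of Theorem 2

Choose a compact interval $I'$ disjoint from $\operatorname{spec}H_*$ that contains the given interval in its interior. Here $d_1=1$. By Propositions 8 and 9, it suffices to show that $F(L)\to0$ uniformly on $I'$. For this it is enough that $\mathbb E\,t_S(\alpha,\beta)^s\to0$ as $|\alpha-\beta|\to\infty$, uniformly in $S$ and $E$.

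Choose $\varepsilon_0>0$ such that, on $I'$,
$$\varepsilon_0\sup_a\sum_b\|K(a,b)\|e^{\gamma|a-b|/2}\le\tfrac12 .$$
Suppose $|\xi_e|\le\varepsilon_0$ for all $e$ in a finite set $D$. The Neumann series for $T_D$ then shows that
$$\widetilde K(a,b):=K(a,b)+\sum_{e,e'\in D}K(a,e)T_D(e,e')K(e',b)$$
satisfies $\|\widetilde K(a,b)\|\le Ce^{-\gamma|a-b|/2}$, with $C$ independent of $D$.

Let $p=\inf_a\mathbb P(|\xi_a|\le\varepsilon_0)>0$. Toss an independent fair coin at each impurity. Call $a$ *marked* if its coin shows heads and $|\xi_a|\le\varepsilon_0$. This has probability in $[p/2,1/2]$. Given all the marks, the couplings remain independent and satisfy (H3) with $2M/p$ in place of $M$. So Proposition 6 holds conditionally, with a constant independent of the marks.

Let $\alpha,\beta\in S$ with $r=|\alpha-\beta|>2w$. By symmetry we may assume $\beta_1-\alpha_1=r$. Fix $\ell\ge1$. There are at least $r/\ell-2$ disjoint slabs $\{t<x_1\le t+\ell\}$ strictly between $\alpha$ and $\beta$. Call a slab a *barrier* if all its impurities are marked. These events are independent, and each has probability at least $(p/2)^{C\ell}$.

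Condition on the marks and suppose that there is a barrier. Write $S=S_-\sqcup D\sqcup S_+$ for the points to its left, inside it, and to its right. Apply (3) to $S=(S_-\cup D)\sqcup S_+$, and the adjoint of (3) to $D\sqcup S_-$. This gives
$$T_S(\alpha,\beta)=\sum_{a\in S_-,\ b\in S_+}T_{S_-\cup D}(\alpha,a)\,\widetilde K(a,b)\,T_S(b,\beta).$$
By Cauchy–Schwarz and Proposition 6, the conditional $s$-th moment is at most
$$C\sum_{a\in S_-,\ b\in S_+}e^{-s\gamma|a-b|/2}\le Ce^{-s\gamma\ell/2}.$$
The last step uses that the impurities lie in a tube.

Without a barrier the conditional moment is at most $C$. Hence
$$\mathbb E\,t_S(\alpha,\beta)^s\le Ce^{-s\gamma\ell/2}+C\big(1-(p/2)^{C\ell}\big)^{r/\ell-2},$$
with $C$ independent of $\ell$. Let $r\to\infty$ and then $\ell\to\infty$. ∎

## 7. Proof of Theorem 3

We need an $L^2$ form of Krylov–Bogoliubov averaging.

**Lemma 10.** *Let $A,\bar A$ be measurable matrix functions on $\mathbb R$ with norms at most $b$. Let $c,\Lambda>0$ and $0<|\varepsilon|\Lambda\le\min\{1/(2b),\,c/(16b^2)\}$. Suppose that*
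$$\|g'-\varepsilon\bar Ag\|\ge c|\varepsilon|\|g\|\quad\text{for all } g\in H^1,\qquad\sup_t\Big\|\frac1\Lambda\int_t^{t+\Lambda}(A-\bar A)\Big\|\le\frac c8 .$$
*Then $\|a'-\varepsilon Aa\|\ge c|\varepsilon|\|a\|/6$ for all $a\in H^1$.*

*Proof.* Let $\mathcal M(t)$ be the average in the hypothesis, and put
$$D(t)=-\int_0^\Lambda(1-r/\Lambda)(A-\bar A)(t+r)\,dr.$$
Then $\|D\|\le b\Lambda$ and $D'=A-\bar A-\mathcal M$. For $g=(1-\varepsilon D)a$ we compute
$$g'-\varepsilon\bar Ag=(1-\varepsilon D)(a'-\varepsilon Aa)+\varepsilon\mathcal Ma+\varepsilon^2(\bar AD-DA)a .$$
Hence $\frac c2|\varepsilon|\|a\|\le\frac32\|a'-\varepsilon Aa\|+\frac c4|\varepsilon|\|a\|$. ∎

**Proposition 11.** *There is a set $\mathcal D$, with no accumulation point in $(-\infty,\lambda_{\rm ess})$, with the following property. For $E\in(-\infty,\lambda_{\rm ess})\setminus\mathcal D$ and all sufficiently small $\varepsilon\ne0$, there is $\sigma\in\{0,1\}^{\mathbb Z}$ such that*
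$$E\notin\operatorname{spec}(H_0+\varepsilon V),\qquad V=\sum_n\sigma_nU(t-n,y).$$

*Proof.* Put the eigenvalues of $h_\perp$ below $\lambda_{\rm ess}$ into $\mathcal D$, and work in one component of $(-\infty,\lambda_{\rm ess})\setminus\operatorname{spec}h_\perp$. Below the spectrum of $h_\perp$ we take $\sigma=0$.

Otherwise let $\lambda_1,\dots,\lambda_N$ be the eigenvalues below this component, repeated by multiplicity. Let $\phi_j$ be real orthonormal eigenfunctions. Put
$$k_j=\sqrt{E-\lambda_j},\qquad U_{jl}(t)=\int_\Omega U(t,y)\phi_j\phi_l\,dy,\qquad\widehat U_{jl}(q)=\int U_{jl}(t)e^{iqt}dt .$$
Choose the basis in each eigenspace so that $\widehat U_{jl}(0)=b_j\delta_{jl}$ whenever $\lambda_j=\lambda_l$. By unique continuation, $\phi_j$ does not vanish on any nonempty open subset of $\Omega$. Hence $b_j>0$.

**Step 1: exceptional energies.** Let $e_{jl}=1$ if there is an index $m$ with $\lambda_j=\lambda_l=\lambda_m$ and $b_j+b_l=2b_m$. Let $e_{jl}=0$ otherwise. Define
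$$W_{jl}=\frac{e_{jl}\widehat U_{jl}(-2k_j)}{2ik_j}.$$
This matrix has one block for each eigenspace. In each block, $\det\big(e_{jl}\widehat U_{jl}(-2k)\big)$ is entire in $k$ and equals $\prod b_j>0$ at $k=0$. So $W$ is invertible except at finitely many $E$ in each bounded set. Add these energies to $\mathcal D$.

Next consider the functions of $E$
$$\pm k_j\pm k_l+2\iota k_m,\qquad\iota\in\{0,1,-1\}.\tag{16}$$
The functions $1$ and $\sqrt{E-\lambda}$, for distinct $\lambda$, are linearly independent. So each function (16) either cancels identically or is a nonconstant algebraic function. In the second case it lies in $2\pi\mathbb Z$ at only finitely many $E$ in each bounded set. Add these energies to $\mathcal D$ too, and fix $E\notin\mathcal D$.

**Step 2: reduction to a first-order system.** Put $\theta_j=b_j/(4k_j)$ and $p_j=k_j-\varepsilon\theta_j$. For $\psi$ in the domain of $H_0$, write
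$$f=(H_0+\varepsilon V-E)\psi,\qquad\psi=\sum_j\psi_j(t)\phi_j(y)+\psi^\perp.$$
On the orthogonal complement of these $N$ channels, $H_0-E$ has a positive lower bound. Hence $\|\psi^\perp\|\le C(\|f\|+|\varepsilon|\|\psi\|)$. With $V_{jl}(t)=\sum_n\sigma_nU_{jl}(t-n)$, it follows that
$$\Big\|-\psi_j''-k_j^2\psi_j+\varepsilon\sum_lV_{jl}\psi_l\Big\|\le C(\|f\|+\varepsilon^2\|\psi\|).$$

For $\varsigma=\pm1$ define
$$a_{j\varsigma}=\tfrac12e^{-i\varsigma p_jt}\Big(\psi_j+\frac{\varsigma\psi_j'}{ik_j}\Big),\qquad\text{so that}\qquad\psi_j=\sum_\varsigma e^{i\varsigma p_jt}a_{j\varsigma}.$$
Differentiation gives
$$\|a'-\varepsilon Aa\|\le C(\|f\|+\varepsilon^2\|\psi\|),\tag{17}$$
where
$$A_{j\varsigma,\,l\varsigma'}(t)=i\varsigma\theta_j\delta_{jl}\delta_{\varsigma\varsigma'}+\frac{\varsigma}{2ik_j}V_{jl}(t)\,e^{i(\varsigma'p_l-\varsigma p_j)t}.$$
The constants, and the bound on $A$, are uniform in $\sigma$ and small $\varepsilon$.

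We will choose $\sigma$ so that, with $c>0$ independent of small $\varepsilon$,
$$\|a'-\varepsilon Aa\|\ge c|\varepsilon|\|a\|\qquad\text{for all }a\in H^1.\tag{18}$$
Then (17) gives $\|\psi\|\le C|\varepsilon|^{-1}\|f\|+C|\varepsilon|\|\psi\|$. For small $\varepsilon$ this proves the proposition.

**Step 3: the model system.** Let $\mathcal N$ contain one index $m$ for each distinct pair $(\lambda_m,b_m)$. For $\lambda_j=\lambda_l$ define
$$\mathcal C_{j\varsigma,\,l(-\varsigma)}(t)=\frac{\varsigma\,\widehat U_{jl}(-2\varsigma k_j)}{2ik_j}\sum_{m\in\mathcal N:\ \lambda_m=\lambda_j}e^{i\varsigma(\theta_j+\theta_l-2\theta_m)t},$$
and let all other entries of $\mathcal C$ vanish. This trigonometric polynomial does not depend on $\varepsilon$. Its mean is
$$\mathcal C_0=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},$$
which is Hermitian and invertible. By Plancherel's theorem, $\|g'-\kappa\mathcal C_0g\|\ge\kappa\|W^{-1}\|^{-1}\|g\|$ for $\kappa>0$.

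Apply Lemma 10 to the pair $\mathcal C,\mathcal C_0$, with a large $\Lambda$ and with a small $\kappa$ in place of $\varepsilon$. We may thus fix $\kappa\in(0,1/(4N)]$ and $c_1>0$ with $\|g'-\kappa\mathcal Cg\|\ge c_1\|g\|$ for all $g\in H^1$. Rescaling gives
$$\|g'-\varepsilon\bar Ag\|\ge c_1|\varepsilon|\|g\|,\qquad\bar A(t)=\kappa\,\mathcal C(\varepsilon t).\tag{19}$$

**Step 4: choice of $\sigma$.** Put
$$\rho_n=\tfrac12+2\kappa\sum_{m\in\mathcal N}\cos(2p_mn)\in[0,1].$$
Let $\Lambda$ be a large perfect square, and divide $\mathbb Z$ into blocks of length $\sqrt\Lambda$. Let $q$ range over the at most $4N^2$ frequencies $\varsigma'p_l-\varsigma p_j$.

Suppose the $\sigma_n$ in a block are independent Bernoulli variables with means $\rho_n$. Then the expectation of $\sum_q|\sum_n(\sigma_n-\rho_n)e^{iqn}|^2$ is at most $N^2\sqrt\Lambda$. In each block fix a deterministic choice that satisfies this bound. For all $t$ and $q$ we then have
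$$\sum_{n\in[t,t+\Lambda]}(\sigma_n-\rho_n)e^{iqn}=O(\Lambda^{3/4}).$$
Since $U$ has compact support, it follows that
$$\int_t^{t+\Lambda}V_{jl}(r)e^{iqr}dr=\widehat U_{jl}(q)\sum_{n\in[t,t+\Lambda]}\rho_ne^{iqn}+O(\Lambda^{3/4}).$$
All implied constants are independent of $t$, $\Lambda$ and small $\varepsilon$.

Expanding $\rho_n$ produces geometric sums with frequencies $q+2\iota p_m$. At $\varepsilon=0$ these frequencies are the numbers (16).

If the corresponding function (16) does not cancel identically, the frequency stays away from $2\pi\mathbb Z$. The geometric sum is then $O(1)$.

In the remaining cases the frequency is $O(\varepsilon)$. We replace the sum by an integral, and $\widehat U_{jl}(q)$ by its value at $\varepsilon=0$. The error is $O(1+|\varepsilon|\Lambda)$. There are two such cases.

* $\iota=0$, $\lambda_j=\lambda_l$ and $\varsigma'=\varsigma$. The contribution to $A$ is $\varsigma b_j\delta_{jl}/(4ik_j)=-i\varsigma\theta_j\delta_{jl}$. It cancels the first term of $A$.
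* $\iota=\varsigma=-\varsigma'$ and $\lambda_j=\lambda_l=\lambda_m$. These contributions add up to $\bar A$.

Therefore
$$\sup_t\Big\|\frac1\Lambda\int_t^{t+\Lambda}(A-\bar A)\Big\|\le C\big(\Lambda^{-1/4}+|\varepsilon|\big).$$
Choose $\Lambda$ large and then $|\varepsilon|$ small. Lemma 10 and (19) give (18). ∎

*Proof of Theorem 3.* The law of $\eta_0$ has no atoms, and its support contains $0$. So the support contains arbitrarily small $\varepsilon\ne0$.

For $E\in(-\infty,\lambda_{\rm ess})\setminus\mathcal D$, Proposition 11 therefore gives an admissible sequence $\eta^*=\varepsilon\sigma$ with $E\notin\operatorname{spec}H(\eta^*)$. By Theorem 2, $H$ is exponentially localized on a neighbourhood of $E$. A finite cover gives the statement for compact intervals. Finally, $\mathcal D$ is countable, so it supports no continuous spectral measure. ∎
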